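\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\Fla}{\mathcal F_{\bla}}
\newcommand{\Il}{\mathcal I_{\bla}}
\newcommand{\zz}{{\boldsymbol z}}
\newcommand{\TT}{{\boldsymbol t}}
\newcommand{\bTh}{{\boldsymbol\Theta}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Leaf}{\mathrm{Leaf}}
\newcommand{\Slope}{\mathrm{Slope}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Weight functions, stable envelopes and triangular matrices]
{Weight functions, stable envelopes\\ and triangular matrices}
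\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rim\'anyi, Tarasov and Varchenko proved that the Yangian weight functions
represent the stable envelopes of the cotangent bundle of a $GL_n$ partial flag
variety, multiplied by an explicit Euler class. We give a short proof of this
theorem directly from the axioms of Maulik and Okounkov. Each linear factor in
the numerator of a weight function corresponds to a matrix entry, and the support
axiom reduces to the fact that a product of triangular matrices is triangular.
The other two axioms are then read off at $h=0$.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

In \cite{RTV1}, R.\,Rim\'anyi, V.\,Tarasov and A.\,Varchenko express the stable
envelopes \cite{MO} of the cotangent bundle $T^*\Fla$ of a partial flag variety
through the weight functions of \cite{TV}. Their main result,
\cite[Theorem 4.1]{RTV1}, is the formula
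\[
[W_\sigma]=c_\bla\circ\Stab_\sigma,\qquad \sigma\in S_n,
\]
in torus equivariant cohomology. Here $[W_\sigma]$ is the weight function map and
$c_\bla$ is multiplication by an Euler class. In this paper we give a short proof
of the formula, for all $\bla$ and $\sigma$.

The proof does not divide a weight function by $c_\bla$ algebraically. We
regard the weight function as a class on a larger vector bundle $M\supset T^*\Fla$,
in which the normal bundle of $T^*\Fla$ has Euler class $c_\bla$. On $M$ one can
see the support of this class from its formula. The codimension of the support
equals the degree of the class, so the weight function is $c_\bla$ times a
combination of conormal varieties with \emph{constant} coefficients. To recognize
such a combination as a stable envelope, it is enough to know its fixed point
restrictions at $h=0$, where $-h$ is the weight of the cotangent fibers. At $h=0$
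at most one term of the symmetrization survives.

\smallskip
In Section \ref{sec stab} we recall the definition of stable envelopes. In Section
\ref{sec weight} we define the weight functions and state two lemmas, on their
values at $h=0$ and on their support. In Section \ref{sec main} we deduce the formula,
Theorem \ref{main thm}. The lemmas are proved in Section \ref{sec proofs}.

\smallskip
Several approaches to the formula are known. The proof in \cite{RTV1} compares the
$R$-matrices of the two sides. It uses the wall-crossing theorem of \cite{MO}, an
exchange relation for weight functions, and triangularity in every chamber. In
\cite{RTV2, RV} the support axiom is replaced by divisibility conditions at the
fixed points. These conditions, and the divisibility by $c_\bla$, are established
by a combinatorial study of the terms of the weight function. An induction over
Schubert cells then recovers the support axiom, see \cite[Theorem 5.1]{RTV3} for the
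K-theoretic version. Another route passes through characteristic classes of singular
varieties, see \cite{FRW}. The proof below needs no $R$-matrices, divisibility
lemmas, localization theorem or characteristic classes of singular varieties.
It treats one chamber and one weight function at a time.

The closest earlier work is on general quiver varieties: the abelianization of
\cite{S} and \cite[Section 4.3]{AO1}, the formula for off-shell Bethe eigenfunctions
in \cite{AO2}, and the Hall algebra formulas of \cite{Bo, COZZ}. Our geometric
picture comes from there. This includes the moment map and its Euler class $c_\bla$,
the flag bundle with its locus of triangular maps, and the view of a weight
function as a class supported where the moment map vanishes. Those works obtain
their formulas from stable envelopes of auxiliary varieties or stacks.
That stable envelopes are Lagrangian cycles, and are diagonal modulo $h$, goes back
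to \cite[Chapter 3]{MO}. Our contribution is the observation that for $T^*\Fla$ a
dimension count and the substitution $h=0$ replace the general theory.

\section{Stable envelopes}
\label{sec stab}

In this section we recall the definitions of \cite{MO}, with the conventions of
\cite{RTV1}.

\subsection{Partial flag varieties}
Let $\bla=(\lambda_1,\dots,\lambda_N)\in\Z^N_{\geq0}$ have sum $n$, and put
$\lambda^{(j)}=\lambda_1+\dots+\lambda_j$. Let $\Fla$ be the variety of flags
$0=F_0\subset F_1\subset\dots\subset F_N=\C^n$ with $\dim F_j=\lambda^{(j)}$, and let
$d=\dim\Fla$. By means of the trace form,
\[
X=T^*\Fla=\{(F,\xi)\in\Fla\times\End(\C^n)\mid \xi F_j\subset F_{j-1},\ j=1,\dots,N\}.
\]
We write $\Il$ for the set of ordered partitions $I=(I_1,\dots,I_N)$ of
$\{1,\dots,n\}$ with $|I_j|=\lambda_j$, and put $I^{(j)}=I_1\cup\dots\cup I_j$.
The point $x_I\in\Fla\subset X$ is the flag whose space $F_j$ is spanned by the
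standard basis vectors $u_i$, $i\in I^{(j)}$.

\subsection{Equivariant cohomology}
The torus $T=A\times\C^\times$ acts on $X$. Here $A\subset GL_n$ is the diagonal torus,
the vector $u_i$ has weight $z_i$, and $\C^\times$ scales $\xi$ through a character
$\C_{-h}$ of weight $-h$. The fixed points of $A$ are the $x_I$. Cohomology has
complex coefficients, so $H_T^*(pt)=\C[\zz;h]$. We denote the tautological bundles by
$F_j$ as well, and the collection of their Chern roots by $\bTh$. Restriction to $x_J$
replaces the roots of $F_j$ by the $z_i$, $i\in J^{(j)}$. We write this substitution
as $f(\bTh)\mapsto f(\zz_J)$.

A class is \emph{supported} in a closed invariant subset if it restricts to zero on
the complement. We use two standard facts about a smooth $T$-variety $Q$. They follow
from their nonequivariant versions, applied to finite-dimensional approximations
of the Borel construction.

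\begin{enumerate}
\item[(A)] Let $p$ be the projection to $Q$ of the bundle of complete flags in an
equivariant vector bundle $E$. Let $y_1,y_2,\dots$ be the first Chern classes of the
successive quotients. For a polynomial $f$ with coefficients in $H_T^*(Q)$, the class
$p_*f(y)$ is the symmetric polynomial
$\Sym\bigl(f(y)/\prod_{a<b}(y_b-y_a)\bigr)$ evaluated at the Chern roots of $E$.
Here $\Sym$ is the sum over all permutations of the variables. See \cite{Br}.

\item[(B)] Let $Z\subset Q$ be a closed invariant algebraic subset whose irreducible
components all have codimension $r$. A class in $H_T^{2r}(Q)$ supported in $Z$ is a
$\C$-linear combination of the fundamental classes of the components. Indeed,
$H^{2r}_T(Q,Q-Z)$ is the top Borel--Moore homology of $Z$. See
\cite[Appendix B]{F}.
\end{enumerate}

\subsection{Stable leaves}
For $\sigma\in S_n$, choose a cocharacter $\eta(s)=\diag(s^{\eta_1},\dots,s^{\eta_n})$ with
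$\eta_{\sigma(1)}>\dots>\eta_{\sigma(n)}$. Put
\[
\Leaf_{\sigma,I}=\{x\in X\mid \lim_{s\to0}\eta(s)x=x_I\},\qquad
\Slope_{\sigma,I}=\bigcup_{J\leq_\sigma I}\Leaf_{\sigma,J},
\]
where $J\leq_\sigma I$ means that $x_J\in\overline{\Leaf}_{\sigma,I}$.

Let $V_m$ be the span of $u_{\sigma(1)},\dots,u_{\sigma(m)}$, and let $B\subset GL_n$ be the
stabilizer of this complete flag. Recall that the Schubert cell
$\Omega_{\sigma,I}=Bx_I\subset\Fla$ is the set of flags $F$ with
$\lim_{s\to0}\eta(s)F=x_I$, and that its closure is given by the inequalities
\begin{equation}
\label{schubert}
\dim(F_j\cap V_m)\geq\#\{i\leq m\mid\sigma(i)\in I^{(j)}\}\qquad\text{for all } j,m.
\end{equation}

\begin{lem}
\label{lem slope}
The set $\Leaf_{\sigma,I}$ is the conormal bundle of $\Omega_{\sigma,I}$, the relation
$\leq_\sigma$ is the inclusion order of Schubert varieties, and
\[
\Slope_{\sigma,I}=\{(F,\xi)\in X\mid F\in\overline\Omega_{\sigma,I},\ \
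\xi V_m\subset V_m\ \text{for all } m\}.
\]
\end{lem}

\begin{proof}
The operator $\eta(s)\xi\eta(s)^{-1}$ tends to zero if and only if
$\xi V_m\subset V_{m-1}$ for all $m$. This says that $\xi$ is orthogonal to the Lie
algebra of $B$, that is, conormal to the orbit $BF$. Since $\xi$ is nilpotent, it is
also equivalent to $\xi V_m\subset V_m$ for all $m$. Finally, the leaf contains
$\Omega_{\sigma,I}$ and projects onto it, so $J\leq_\sigma I$ if and only if
$x_J\in\overline\Omega_{\sigma,I}$.
\end{proof}

Thus $\Slope_{\sigma,I}$ is closed. Its irreducible components are the
$\overline{\Leaf}_{\sigma,J}$ with $J\leq_\sigma I$, and they all have dimension $d$.

\subsection{The axioms}
Each of the $d$ pairs $(i,k)$ with $\sigma(i)\in I_a$, $\sigma(k)\in I_b$, $a<b$, gives two
tangent weights of $X$ at $x_I$, namely $z_{\sigma(k)}-z_{\sigma(i)}$ and
$z_{\sigma(i)}-z_{\sigma(k)}-h$. The one that is positive on $\eta$ is tangent to the leaf,
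and the other is normal to it. Hence
\begin{equation}
\label{e}
[\overline{\Leaf}_{\sigma,I}]\big|_{x_I}=\pm\, e_{\sigma,I},\qquad
e_{\sigma,I}=\prod_{i<k}(z_{\sigma(i)}-z_{\sigma(k)})\prod_{i>k}(z_{\sigma(i)}-z_{\sigma(k)}-h),
\end{equation}
with the products taken over these pairs. The sign of $e_{\sigma,I}$ is the
polarization chosen in \cite{RTV1}.

\begin{thm}[Theorem 3.3.4 in \cite{MO}]
\label{thm MO}
For $\sigma\in S_n$ and $I\in\Il$, exactly one class $E_{\sigma,I}\in H_T^*(X)$ has the
following properties:
\begin{enumerate}
\item[(i)] $E_{\sigma,I}$ is supported in $\Slope_{\sigma,I}$,
\item[(ii)] $E_{\sigma,I}|_{x_I}=e_{\sigma,I}$,
\item[(iii)] $\deg_\zz E_{\sigma,I}|_{x_J}<d$ for $J<_\sigma I$.
\end{enumerate}
\end{thm}

The \emph{stable envelope map} $\Stab_\sigma:H_T^*(X^A)\to H_T^*(X)$ is the
$\C[\zz;h]$-linear map sending the unit $1_I\in H_T^*(x_I)$ to $E_{\sigma,I}$.

\begin{rem}
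We use only the uniqueness in Theorem \ref{thm MO}. For completeness we recall its
proof from \cite{MO}. Let $D$ be the difference of two such classes. Suppose that
$D$ is supported in a union of slopes $Z\subset\Slope_{\sigma,I}$. Remove from $Z$ a leaf
with maximal index $J$, and call the resulting union of slopes $Z'$. By the Thom
isomorphism, $D=f\cdot[\Leaf_{\sigma,J}]$ on $X-Z'$ for some $f\in\C[\zz;h]$. Then
$D|_{x_J}=\pm fe_{\sigma,J}$, and (ii) or (iii) forces $f=0$. So $D$ is supported in
$Z'$. Repeating this, we get $D=0$.
\end{rem}

\section{Weight functions}
\label{sec weight}

\subsection{Definition}
Let $I\in\Il$. For $j=1,\dots,N-1$, take a group of $\lambda^{(j)}$ variables and label
them $t^{(j)}_i$, $i\in I^{(j)}$. Denote all these variables by $\TT$, and put
$t^{(N)}_i=z_i$. Define
\begin{equation}
\label{P}
P_I=\prod_{j=1}^{N-1}\prod_{i\in I^{(j)}}\Biggl(
\prod_{\substack{k\in I^{(j+1)}\\ k>i}}\!\!\!(t^{(j)}_i-t^{(j+1)}_k)\!
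\prod_{\substack{k\in I^{(j+1)}\\ k<i}}\!\!\!(t^{(j)}_i-t^{(j+1)}_k-h)
\prod_{\substack{k\in I^{(j)}\\ k\geq i}}\!(t^{(j)}_i-t^{(j)}_k-h)\Biggr).
\end{equation}
The \emph{weight function} is
\begin{equation}
\label{W}
W_I(\TT;\zz;h)=\Sym\frac{P_I}{\Delta},\qquad
\Delta=\prod_{j=1}^{N-1}\ \prod_{\substack{i,k\in I^{(j)}\\ i<k}}(t^{(j)}_i-t^{(j)}_k),
\end{equation}
where $\Sym$ is the sum over the permutations within each of the $N-1$ groups. This is
formula (3.1) of \cite{RTV1}. There the variables of the $j$-th group are numbered
$1,\dots,\lambda^{(j)}$ in the same order, and the factors $-h$ given by $k=i$ in the last
product of \eqref{P} are collected in front. The function $W_I$ is a homogeneous
polynomial of degree
\[
r=\sum_{j=1}^{N-1}\lambda^{(j)}\lambda^{(j+1)}.
\]

For $\sigma\in S_n$, put
$W_{\sigma,I}(\TT;\zz;h)=W_{\sigma^{-1}(I)}(\TT;z_{\sigma(1)},\dots,z_{\sigma(n)};h)$. From now on
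we omit the arguments $\zz,h$. Substituting the Chern roots of $F_j$ for the $j$-th
group of variables, we obtain the $\C[\zz;h]$-linear \emph{weight function map}
\[
[W_\sigma]:H_T^*(X^A)\to H_T^*(X),\qquad 1_I\mapsto W_{\sigma,I}(\bTh).
\]

\subsection{Values at $h=0$}
Put
\[
c_\bla(\TT)=\prod_{j=1}^{N-1}\ \prod_{i,k\in I^{(j)}}(t^{(j)}_i-t^{(j)}_k-h),\qquad
R(\zz_I)=\prod_{a<b}\ \prod_{i\in I_a}\ \prod_{k\in I_b}(z_i-z_k).
\]
The polynomial $c_\bla$ is symmetric in each group, so the labels of the variables
play no role in it. Note that $R(\zz_I)$ is the value of $e_{\sigma,I}$ at $h=0$.

\begin{lem}
\label{lem zero}
For $I,J\in\Il$, the rational function $W_I(\zz_J)/c_\bla(\zz_J)$ has no pole along
$h=0$, and its value there is $\delta_{I,J}\,R(\zz_I)$.
\end{lem}

We prove this in Section \ref{proof zero}.

\subsection{Support}
Let $M$ be the total space of the vector bundle
$\bigoplus_{j=1}^{N-1}\Hom(F_{j+1},F_j)\otimes\C_{-h}$ over $\Fla$. Its dimension is $d+r$.
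A point of $M$ is a flag $F$ together with linear maps $\beta_j:F_{j+1}\to F_j$. Let
$\alpha_j:F_j\to F_{j+1}$ be the inclusions, put $\alpha_0=\beta_0=0$, and define the
\emph{moment map} $\mu=(\mu_1,\dots,\mu_{N-1})$ by
\[
\mu_j=\beta_j\alpha_j-\alpha_{j-1}\beta_{j-1}\in\End(F_j).
\]
The equation $\mu=0$ says that each $\beta_j$ extends $\beta_{j-1}$. In that case all
the $\beta_j$ are restrictions of one operator $\xi=\alpha_{N-1}\beta_{N-1}$, so the
kernel of $\mu$ is $X$. The map $\mu$ is surjective, since we may choose
$\beta_1,\beta_2,\dots$ in turn with any prescribed restrictions to $F_1,F_2,\dots$.
We get an exact sequence of vector bundles over $\Fla$,
\[
0\longrightarrow X\longrightarrow M\xrightarrow{\ \mu\ }
\bigoplus_{j=1}^{N-1}\End(F_j)\otimes\C_{-h}\longrightarrow0.
\]
So the normal bundle of $X$ in $M$ has Euler class $c_\bla(\bTh)$. For a closed invariant
subvariety $Z\subset X$, the fundamental classes of $Z$ in $M$ and in $X$ therefore satisfy
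\begin{equation}
\label{self}
[Z]_M\big|_X=c_\bla(\bTh)\,[Z]_X.
\end{equation}

\begin{lem}
\label{lem supp}
As a class on $M$, the weight function $W_I(\bTh)\in H_T^{2r}(M)$ is supported in
$\Slope_{\id,I}\subset X\subset M$.
\end{lem}

We prove this in Section \ref{proof supp}.

\begin{example}
Take $\bla=(1,1)$ and $I=(\{2\},\{1\})$. There is one variable $t$, and
$W_I=(t-z_1-h)(-h)$. A point of $M$ is a line $F_1\subset\C^2$ with a map
$\beta_1:\C^2\to F_1$. The two factors are the Euler classes of the equations
$\beta_1(u_1)=0$ and $\beta_1|_{F_1}=0$. Their solutions form the union of the zero section
and the cotangent fiber over $F_1=\C u_1$. This union is $\Slope_{\id,I}$.
\end{example}

\section{Weight function maps and stable envelope maps}
\label{sec main}

\subsection{Main theorem}

\begin{thm}[Theorem 4.1 in \cite{RTV1}]
\label{main thm}
For all $\bla$, $\sigma\in S_n$ and $I\in\Il$, we have
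\[
W_{\sigma,I}(\bTh)=c_\bla(\bTh)\,E_{\sigma,I}\qquad\text{in } H_T^*(T^*\Fla).
\]
Equivalently, $[W_\sigma]=c_\bla\circ\Stab_\sigma$, where $c_\bla$ is multiplication by
$c_\bla(\bTh)$.
\end{thm}

The statement in \cite{RTV1} is the direct sum of these identities over all $\bla$ with
sum $n$.

\subsection{Proof of Theorem \ref{main thm}}
Renaming $u_{\sigma(i)},z_{\sigma(i)}$ as $u_i,z_i$ turns the statement for $(\sigma,I)$ into the
statement for $(\id,\sigma^{-1}(I))$. So we take $\sigma=\id$ and drop it from the notation.

The components of $\Slope_I$ have dimension $d$, hence codimension $r$ in $M$. By Lemma
\ref{lem supp} and (B), on $M$ we have
$W_I(\bTh)=\sum_{J\leq I}m_J[\overline{\Leaf}_J]_M$ with $m_J\in\C$. Restricting to $X$ by
\eqref{self}, we obtain
\[
W_I(\bTh)=c_\bla(\bTh)\,E,\qquad E=\sum_{J\leq I}m_J\,[\overline{\Leaf}_J]_X\in H_T^{2d}(X).
\]
In particular, $E|_{x_J}=W_I(\zz_J)/c_\bla(\zz_J)$ is a homogeneous polynomial of degree $d$
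in $\zz,h$. We check that $E$ satisfies the axioms of Theorem \ref{thm MO}.

Axiom (i) holds by the definition of $E$.

Only the term $J=I$ contributes to $E|_{x_I}$, so by \eqref{e} this restriction is a
constant multiple of $e_I$. By Lemma \ref{lem zero}, both $E|_{x_I}$ and $e_I$ equal
$R(\zz_I)\neq0$ at $h=0$. Hence the constant is $1$, which is axiom (ii).

For $J\neq I$, Lemma \ref{lem zero} shows that $h$ divides $E|_{x_J}$. Hence
$\deg_\zz E|_{x_J}<d$, which is axiom (iii). Therefore $E=E_I$. \qed

\begin{rem}
The argument also proves the existence in Theorem \ref{thm MO}. The divisibility of
$W_I(\zz_J)$ by $c_\bla(\zz_J)$, its vanishing for $J\not\leq I$, and the formula for
$W_I(\zz_I)$, see \cite[Lemma 3.1]{RTV1}, were not used. They now follow from the theorem.
\end{rem}

\section{Proofs of the two lemmas}
\label{sec proofs}

\subsection{Proof of Lemma \ref{lem zero}}
\label{proof zero}
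Cancel from $P_I$ and $c_\bla$ their common factors $-h$ given by $k=i$, and then put
$h=0$. The denominator $c_\bla(\zz_J)$ becomes the nonzero polynomial
\begin{equation}
\label{c0}
\prod_{j=1}^{N-1}\ \prod_{\substack{i,k\in J^{(j)}\\ k\neq i}}(z_i-z_k).
\end{equation}
The last product in \eqref{P} cancels against $\Delta$, and $W_I$ becomes
\[
\Sym\ \prod_{j=1}^{N-1}\ \prod_{i\in I^{(j)}}\
\prod_{\substack{k\in I^{(j+1)}\\ k\neq i}}(t^{(j)}_i-t^{(j+1)}_k).
\]
Its value at $\zz_J$ is the sum of the values of this product over all ways of assigning,
for each $j<N$, the $z_l$ with $l\in J^{(j)}$ bijectively to the variables $t^{(j)}_i$.
Since $J^{(j)}\subset J^{(j+1)}$, each $t^{(j)}_i$ is then equal to some $t^{(j+1)}_k$,
and the product vanishes unless $k=i$. A nonzero term thus has
$t^{(j)}_i=t^{(j+1)}_i=\dots=t^{(N)}_i=z_i$ for all $j$ and $i\in I^{(j)}$. There is no
such term if $J\neq I$. If $J=I$ there is exactly one, and its quotient by \eqref{c0} is
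\[
\prod_{j=1}^{N-1}\ \prod_{i\in I^{(j)}}\ \prod_{k\in I_{j+1}}(z_i-z_k)=R(\zz_I),
\]
as required. \qed

\subsection{Proof of Lemma \ref{lem supp}}
\label{proof supp}
Let $p:Y\to M$ be the bundle of all choices of a complete flag in each of
$F_1,\dots,F_{N-1}$, the choices being independent of one another. We pass to the
maximal compact subgroup of $T$, which does not change equivariant cohomology. The
standard Hermitian form on $\C^n$ is now invariant, and it splits the chosen flag in
$F_j$ into orthogonal lines. Label them in increasing order by the elements of $I^{(j)}$:
\[
F_j=\bigoplus_{i\in I^{(j)}}L^{(j)}_i.
\]
Put also $L^{(N)}_i=\C u_i$. With $t^{(j)}_i=c_1(L^{(j)}_i)$, the polynomial $P_I$ is a
class on $Y$, and by (A),
\[
W_I(\bTh)=\pm\,p_*P_I.
\]

On $Y$ the maps $\alpha_j,\beta_j,\mu_j$ become matrices, whose entries are continuous
invariant sections of line bundles. An entry $L\to L'$ of $\alpha_j$ is a section of
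$\Hom(L,L')$, and an entry $L\to L'$ of $\beta_j$ or $\mu_j$ is a section of
$\Hom(L,L')\otimes\C_{-h}$. For $j=1,\dots,N-1$, consider the following entries.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c}
\text{map}&\text{entry}&\text{range}&\text{Euler class of the line bundle}\\ \hline
\alpha_j& L^{(j)}_i\to L^{(j+1)}_k& k>i& -(t^{(j)}_i-t^{(j+1)}_k)\\
\beta_j& L^{(j+1)}_k\to L^{(j)}_i& k<i& t^{(j)}_i-t^{(j+1)}_k-h\\
\mu_j& L^{(j)}_k\to L^{(j)}_i& k\geq i& t^{(j)}_i-t^{(j)}_k-h
\end{array}
\]
Up to sign, the last column lists the factors of \eqref{P}. So these entries together
form an invariant section $\psi$ of a vector bundle with Euler class $\pm P_I$. We claim
that $p$ maps the zeros of $\psi$ into $\Slope_{\id,I}$.

Call a linear map between two of the spaces $F_j$ \emph{triangular} if, for every $i$,
it sends the line labeled $i$ into the sum of the lines with labels at most $i$. Products
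and differences of triangular maps are triangular. At a zero of $\psi$, the first two
rows of the table say that all $\alpha_j$ and $\beta_j$ are triangular. This has three
consequences.
\begin{enumerate}
\item The map $\mu_j=\beta_j\alpha_j-\alpha_{j-1}\beta_{j-1}$ is triangular, so its entries
$L^{(j)}_k\to L^{(j)}_i$ with $k<i$ vanish. The third row says that its other entries
vanish too. Thus $\mu=0$, and the image of our point in $M$ is a point $(F,\xi)$ of $X$.

\item The operator $\xi=\alpha_{N-1}\beta_{N-1}$ is triangular, that is,
$\xi V_m\subset V_m$ for all $m$.

\item The inclusion $\alpha_{N-1}\cdots\alpha_j:F_j\to\C^n$ is triangular, so
$F_j\cap V_m$ contains the lines $L^{(j)}_i$ with $i\leq m$. By \eqref{schubert},
$F\in\overline\Omega_{\id,I}$.
\end{enumerate}
By Lemma \ref{lem slope}, $(F,\xi)\in\Slope_{\id,I}$, as claimed.

Let $U=M-\Slope_{\id,I}$. The section $\psi$ has no zeros on $p^{-1}(U)$, so $P_I$
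restricts to zero there. Since $p_*$ commutes with restriction to open sets,
$W_I(\bTh)|_U=0$. \qed

\end{document}
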